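\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb,esint,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ST}{\mathscr{T}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
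\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Robust nonlocal trace spaces for arbitrary symmetric L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the trace space of the nonlocal energy space $V_\nu(\Omega\,|\,\R^d)$ for every symmetric L\'evy measure $\nu$ and every open convex set $\Omega$. No density, isotropy, scaling or ellipticity of $\nu$ is assumed. The trace seminorm is a Gagliardo-type double integral over $\Omega^c$. Its square is comparable to the least energy of an extension, with constants that depend on the dimension alone. For nondegenerate measures, including stable ones with singular spectral measure, the result extends to $C^1$ and Lipschitz domains. Along localizing sequences of measures we recover $H^{1/2}(\partial\Omega)$ and the classical Neumann problem. The theorem is specific to quadratic energies: for every $p\ne2$ there is a measure whose trace operator has no bounded linear right inverse.
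\end{abstract}

\maketitle

\section{Introduction}
In a bounded Lipschitz domain $\Omega\subset\R^d$, the problem
\begin{align*}
-\Delta u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega
\end{align*}
has a solution of finite energy precisely if $g\in H^{1/2}(\partial\Omega)$, see Gagliardo \cite{Gag}. This criterion is useful because it can be checked without solving any equation. One only has to evaluate a double integral of $(g(y)-g(y'))^2$.

Now let $\nu$ be a symmetric L\'evy measure, i.e.\ an even Borel measure on $\R^d\setminus\{0\}$ with $\int(1\wedge\abs h^2)\,\nu(\dd h)<\infty$. The corresponding nonlocal Dirichlet problem reads
\begin{align}\label{eq:dirichlet}
\CL_\nu u(x):=\text{p.v.}\int_{\R^d}(u(x)-u(x+h))\,\nu(\dd h)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\Omega^c .
\end{align}
Its weak solutions minimize the energy
\begin{equation*}
[u]_{V_\nu}^2:=\frac12\iint\limits_{\{x\in\Omega\text{ or }x+h\in\Omega\}}(u(x+h)-u(x))^2\di x\,\nu(\dd h).
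\end{equation*}
The space $V_\nu=V_\nu(\Omega\,|\,\R^d)$ consists of all $u:\R^d\to\R$ with $\norm u_{V_\nu}^2:=\norm u_{L^2(\Omega)}^2+[u]_{V_\nu}^2<\infty$, see \cite{FKV,DRV,FK}. The trace operator is the restriction $\Tr u=u|_{\Omega^c}$. Its range is the space of admissible Dirichlet data, and the dual of its range is the space of admissible Neumann data.

For the fractional Laplacian $(-\Delta)^s$ on $C^{1,1}$-domains, Grube and Hensiek \cite{GH} described this range by a double integral, with constants that stay bounded as $s\to1-$. Their proof rests on pointwise bounds for the Poisson kernel. For a general $\nu$, the Poisson kernel may be a singular measure, and the Harnack and Poincar\'e inequalities may both fail. The operator may also have different orders in different directions, or no order at all. We ask whether the problem of \cite{GH} still has a solution in this generality.

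\medskip
\textbf{Question:} Can one write down, directly in terms of $\nu$ and $\Omega$, a Hilbert space $\ST_\nu$ of functions on $\Omega^c$ such that
\begin{enumerate}[(i)]
\item $\Tr:V_\nu\to\ST_\nu$ is bounded uniformly in $\nu$,
\item $\Tr$ has a linear right inverse which is bounded uniformly in $\nu$,
\item $\ST_\nu$ approaches $H^{1/2}(\partial\Omega)$ whenever $\CL_\nu$ approaches an elliptic second order operator?
\end{enumerate}
We show that on convex sets the answer is yes for all symmetric L\'evy measures.

\subsection{Main results}
Let $\Omega\subsetneq\R^d$ be open and convex. At $x\in\Omega$ we measure jumps by the seminorm
\begin{equation}\label{eq:gauge}
\abs h_x:=\inf\{t>0\mid x\pm h/t\in\Omega\},
\end{equation}
and we define the weight
\begin{equation}\label{eq:W}
W(x):=\int_{\R^d}(1\wedge\abs h_x^2)\,\nu(\dd h).
\end{equation}
We always assume $W>0$. This only excludes the trivial case in which no jump leaves $\Omega$.

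The trace norm is built from two kernels. The first one leads from $\Omega$ to $\Omega^c$ by repeating a single jump. We set
\begin{equation}\label{eq:ray}
N(x,h):=\inf\{n\ge1\mid x+nh\notin\Omega\},\qquad \Pi_x:=\int_{\{N(x,h)<\infty\}}\frac{\delta_{x+N(x,h)h}}{N(x,h)^2}\,\nu(\dd h),
\end{equation}
where $n$ is an integer, and $\omega_x:=\Pi_x/\Pi_x(\Omega^c)$. The second kernel acts inside $\Omega$. Fix the constants $\theta:=1/(8d+16)$ and $\Lambda:=4d/\theta^2$. Let $\rho_x$ be the probability measure with Fourier transform
\begin{equation}\label{eq:rho}
\widehat{\rho_x}(\xi)=\frac{\Lambda W(x)}{\Lambda W(x)+\psi_x(\xi)},\qquad \psi_x(\xi):=\int_{\{\abs h_x<\theta\}}(1-\cos\xi\cdot h)\,\nu(\dd h),
\end{equation}
and let
\begin{equation}\label{eq:J}
J_x(\dd h):=\1_\Omega(x+h)\,(1\wedge\abs h_x^2)\,\nu(\dd h)+W(x)\,\1_{\{\abs h_x<\theta\}}\,\rho_x(\dd h).
\end{equation}
Roughly, the finite measure $J_x$ keeps the large jumps of $\CL_\nu$ and replaces the small ones by their Yosida approximation.

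\begin{Def}\label{def:trace}
Define measures on $\Omega^c$ and on $\Omega^c\times\Omega^c$ by
\begin{equation*}
\tau_\nu:=\int_\Omega\omega_x\di x,\qquad k_\nu:=\int_\Omega\int\omega_x\otimes\omega_{x+h}\,J_x(\dd h)\di x .
\end{equation*}
The space $\ST_\nu=\ST_\nu(\Omega^c)$ consists of all $g$ with $\norm g_{\ST_\nu}^2:=\norm g_{L^2(\tau_\nu)}^2+[g]_{\ST_\nu}^2<\infty$, where
\begin{equation*}
[g]_{\ST_\nu}^2:=\iint_{\Omega^c\times\Omega^c}(g(y)-g(y'))^2\,k_\nu(\dd y,\dd y').
\end{equation*}
\end{Def}

No boundary value problem enters this definition. Our first theorem settles parts (i) and (ii) of the question.

\begin{theorem}\label{th:main}
There exists a constant $C$, depending only on $d$, such that the following holds for every open convex set $\Omega\subsetneq\R^d$ and every symmetric L\'evy measure $\nu$.
\begin{enumerate}
\item $[\Tr u]_{\ST_\nu}\le C\,[u]_{V_\nu}$ for all $u:\R^d\to\R$.
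\item There exists a linear operator $\Ext$, defined on all $g$ with $[g]_{\ST_\nu}<\infty$, such that $\Tr\circ\Ext=\mathrm{id}$ and $[\Ext g]_{V_\nu}\le C\,[g]_{\ST_\nu}$.
\item If $\Omega$ is bounded, then $\Tr:V_\nu\to\ST_\nu$ and $\Ext:\ST_\nu\to V_\nu$ have norm at most $C(1+H(\diam\Omega)^{-1/2})$, where
\begin{equation*}
H(r):=\int_{\R^d}\big(1\wedge\abs h^2/r^2\big)\,\nu(\dd h).
\end{equation*}
\end{enumerate}
\end{theorem}

\begin{rem}
(a) The least energy of a function with exterior values $g$ is thus comparable to $[g]_{\ST_\nu}^2$. In particular, \eqref{eq:dirichlet} has a solution of finite energy if and only if $[g]_{\ST_\nu}<\infty$. The theorem covers stable operators with any spectral measure, sums $\sum_i(-\partial_i^2)^{s_i}$ of different orders, operators of order zero, kernels with finite horizon and finite difference operators. Parts (1) and (2) are invariant under affine maps.

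(b) Suppose that on a ray $\nu$ equals $(1-s)r^{-1-2s}\dd r$, and that this ray, started at $x$, leaves $\Omega$ after distance $\delta$. At distance $t$ beyond the exit point, $\Pi_x$ then has the density
\begin{equation}\label{eq:raydensity}
(1-s)\,(\delta+t)^{-1-2s}\sum_{1\le n<1+\delta/t}n^{2s-2}.
\end{equation}
For $s$ near $1$ this is comparable to $(1-s)t^{1-2s}(\delta+t)^{-2}$, which concentrates at $t=0$. In this way the sum over $n$ produces the passage from $\Omega^c$ to $\partial\Omega$.

(c) Under a lower scaling condition, $\rho_x$ may be replaced by the uniform distribution on an ellipsoid, see Proposition \ref{prop:elementary} and Example \ref{ex:mixed}. In general this is impossible. If $\nu$ lives on a lattice, then all periodic functions have energy zero, and $\rho_x$ has to live on the lattice too.
\end{rem}

Convexity can be dropped if $\nu$ is not too anisotropic. We write $d_x:=\dist(x,\partial\Omega)$.

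\begin{theorem}\label{th:nonconvex}
Let $\Omega$ be a bounded domain and replace \eqref{eq:gauge} by $\abs h_x:=\abs h/d_x$. Let $\alpha>0$. Assume that one of the following conditions holds for all unit vectors $e$ and all $0<r\le\diam\Omega$.
\begin{enumerate}[(a)]
\item $\Omega$ is $C^1$ and $\displaystyle\int\Big(1\wedge\frac{\abs h^2}{r^2}\Big)\frac{(e\cdot h)^2}{\abs h^2}\,\nu(\dd h)\ge\alpha H(r)$.
\item $\Omega$ is Lipschitz and $\displaystyle r^{-2}\int_{\{\abs h\le r\}}(e\cdot h)^2\,\nu(\dd h)\ge\alpha H(r)$.
\end{enumerate}
In case (b), replace $\Pi_x$ by its local average \eqref{eq:average}. Then the assertions of Theorem \ref{th:main} hold with $C=C(d,\Omega,\alpha)$.
\end{theorem}

The inequality in (a) holds with $\alpha=1/d$ whenever $\nu$ has the symmetries of a cube. Next, let $\nu=(1-s)r^{-1-2s}\dd r\,\mu(\dd v)$ in polar coordinates, with $\int(e\cdot v)^2\mu(\dd v)\ge\alpha_0\,\mu(\mathbb S^{d-1})$ for all $e$. Then the inequalities in (a) and (b) hold with $\alpha=\alpha_0$ and $\alpha=s\alpha_0$, respectively. So all nondegenerate symmetric stable operators are covered on all bounded Lipschitz domains, robustly as $s\to1-$.

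We turn to part (iii). We say that $\{\nu_n\}$ \emph{localizes} to a positive definite matrix $A$ if
\begin{equation}\label{eq:localize}
\nu_n(\{\abs h>\delta\})\to0\ \text{ for all }\delta>0,\qquad \frac12\int_{\{\abs h\le1\}}hh^\top\nu_n(\dd h)\to A .
\end{equation}
Let $(u,v)_A:=\int_\Omega(uv+A\nabla u\cdot\nabla v)\di x$, and let $\gamma:H^1(\Omega)\to H^{1/2}(\partial\Omega)$ be the classical trace. We use the quotient norms
\begin{equation*}
\norm g_{T_\nu}:=\inf\{\norm u_{V_\nu}\mid\Tr u=g\},\qquad \norm g_{T_A}:=\inf\{\norm u_A\mid\gamma u=g\}.
\end{equation*}
The second one is an equivalent norm on $H^{1/2}(\partial\Omega)$.

\begin{theorem}\label{th:convergence}
Let $\{\nu_n\}$ localize to $A$. Let $\Omega$ be bounded and convex, or let Theorem \ref{th:nonconvex} apply with $\alpha$ independent of $n$. Then the norms of $T_{\nu_n}$ and $\ST_{\nu_n}$ are equivalent with a constant $C$ independent of $n$, and
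\begin{equation*}
\norm{\Tr g}_{T_{\nu_n}}\to\norm{\gamma g}_{T_A}\quad\text{for all }g\in H^1(\R^d).
\end{equation*}
In particular, all limit points of $\norm{\Tr g}_{\ST_{\nu_n}}$ lie between $C^{-1}\norm{\gamma g}_{T_A}$ and $C\norm{\gamma g}_{T_A}$.
\end{theorem}

As an application, we obtain the convergence of Neumann problems for all bounded sequences of data, see Theorem \ref{th:neumann}.

For the kernel $(1-s)\abs h^{-d-sp}$, Grube and Kassmann \cite{GK} constructed a linear extension operator for every $1<p<\infty$. Our last theorem shows that for general measures this is possible only if $p=2$. Let $V^p_\nu$ be defined by
\begin{equation*}
\norm u_{V_\nu^p}^p:=\int_\Omega\abs u^p\di x+\int_\Omega\int\abs{u(x+h)-u(x)}^p\,\nu(\dd h)\di x,
\end{equation*}
and let $T^p_\nu:=\Tr V_\nu^p$ carry the quotient norm.

\begin{theorem}\label{th:p}
Let $d\ge2$, let $\Omega\subset\R^d$ be nonempty, open and bounded, and let $1\le p<\infty$, $p\ne2$. There exists a symmetric measure $\nu$ with $\int(1\wedge\abs h^p)\,\nu(\dd h)<\infty$ such that $\Tr:V^p_\nu\to T^p_\nu$ has no bounded linear right inverse.
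\end{theorem}

\subsection{Related literature}
Dyda and Kassmann \cite{DK} found an explicit trace space for the kernel $\abs h^{-d-sp}$ by reflecting Whitney cubes. The robust theory was started in \cite{GH} and carried over to Lipschitz domains and general $p$ in \cite{GK}. Both works use the weight $(1-s)d_y^{-s}$ on $\Omega^c$. For the fractional Laplacian our norm is equivalent to theirs, since both are equivalent to the quotient norm. Du, Tian, Wright and Yu \cite{DTWY} treated truncated power kernels, uniformly in the horizon.

Bogdan, Grzywny, Pietruska-Pa{\l}uba and Rutkowski \cite{BGPR} proved a Douglas identity for a class of isotropic unimodal measures. It expresses the trace energy exactly through the Poisson kernel, and they estimated the resulting interaction kernel under further assumptions on $\nu$ and $\Omega$. For general symmetric Markov processes, Chen, Fukushima and Ying \cite{CFY} represented the trace form by Feller measures, which again encode the solution of the Dirichlet problem. For reflected diffusions on uniform domains, Kajino and Murugan \cite{KM} and Cao and Chen \cite{CC} estimated the trace form in terms of harmonic measure.

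Foghem and Kassmann \cite{FK} studied the quotient space $T_\nu$ for general L\'evy densities. For kernels of bounded mass it is a weighted $L^2$-space, see Frerick, Huschens and Vu \cite{FHV}. Foghem \cite{Fog} recently proved, for radial kernels and all $1<p<\infty$, the convergence of the quotient norms and the strong convergence of solutions. Sections \ref{sec:convergence} and \ref{sec:neumann} are a nonradial counterpart with weak convergence of solutions, and they follow the ideas of \cite{BBM,Pon,GH}. Grube, Hensiek and Schefer \cite{GHS} solved the Dirichlet problem for general nondegenerate stable operators with weighted $L^2$-data, a class that is larger than the data of finite energy. We are not aware of an earlier explicit description of the trace space for these operators, or for any class of measures close to the one in Theorem \ref{th:main}.

Several known ideas enter the proof. Lemma \ref{lem:hardy} is a discrete version of Davies' mean distance argument \cite{Dav}, which Loss and Sloane \cite{LS} adapted to fractional energies. The unit balls of \eqref{eq:gauge} are Macbeath regions \cite{Mac}, and we cover $\Omega$ by them as in H\"ormander's treatment of slowly varying metrics \cite[Section 1.4]{Hor}. Lemma \ref{lem:LZ} is the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, in the discrete form of \cite{NPSS}. The central step is Proposition \ref{prop:poincare}, which takes the place of the missing Poincar\'e inequality. There we use Steinitz' lemma to reorder the pieces of a L\'evy path so that it stays inside $\Omega$.

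\subsection{Outline}
Section \ref{sec:prelims} fixes the notation and provides a covering of $\Omega$. In Section \ref{sec:trace} we prove Theorems \ref{th:main}, \ref{th:nonconvex} and \ref{th:p}. Section \ref{sec:convergence} contains the proof of Theorem \ref{th:convergence}, and Section \ref{sec:neumann} treats Neumann problems. The classical results that we quote are collected in Appendix \ref{sec:appendix}.

\section{Preliminaries}\label{sec:prelims}
All functions are Borel measurable. Unless stated otherwise, $C$ denotes a constant that depends only on $d$ and may change from line to line. It is convenient to work with
\begin{equation*}
\CE(u):=\int_\Omega\int(u(x+h)-u(x))^2\,\nu(\dd h)\di x,\qquad\text{which satisfies}\quad [u]_{V_\nu}^2\le\CE(u)\le2[u]^2_{V_\nu}.
\end{equation*}
We identify functions that agree a.e.\ on $\Omega$ and a.e.\ on $\{y\in\Omega^c\mid\nu(\Omega-y)>0\}$.

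For a symmetric L\'evy measure $\sigma$, let $X$ be the L\'evy process with $\E e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where $\psi(\xi)=\int(1-\cos\xi\cdot h)\,\sigma(\dd h)$. Let $\zeta$ be an independent exponential time with mean $1/\lambda$. We denote the law of $X_\zeta$ by $R(\sigma,\lambda)$. Its Fourier transform is $\lambda/(\lambda+\psi)$. Suppose that $\sigma'$ is the sum of $\sigma$ and a symmetric measure of finite mass $m$. With probability $e^{-tm}$, none of the additional jumps occurs before time $t$. Integrating in $t$, we find
\begin{equation}\label{eq:domination}
R(\sigma,\lambda)\le\frac{\lambda}{\lambda'}\,R(\sigma',\lambda')\qquad\text{if }\lambda\ge\lambda'+m .
\end{equation}
Let $\norm\cdot$ be a seminorm on $\R^d$. We call the triple $(\norm\cdot,\sigma,\lambda)$ \emph{normalized} if $\sigma$ is concentrated on $\{\norm h\le1\}$ and $\lambda\ge2d\int\norm h^2\sigma(\dd h)$. In this case John's theorem gives $\E\norm{X_t}^2\le d\,t\int\norm h^2\sigma(\dd h)\le\lambda t/2$. By Doob's inequality,
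\begin{equation}\label{eq:exit}
\Prob\Big(\sup_{r\le t}\norm{X_r}\ge1\Big)\le\frac{\lambda t}2,\qquad\text{and hence}\qquad \Prob\Big(\sup_{r\le\zeta}\norm{X_r}\ge1\Big)\le\frac12 .
\end{equation}

The following notion allows us to treat convex and nonconvex sets together.

\begin{Def}
A \emph{gauge} on an open set $\Omega$ is a Borel family of seminorms $\abs\cdot_x$, $x\in\Omega$, such that
\begin{enumerate}
\item[(G1)] $\abs h_x<1$ implies $x+h\in\Omega$,
\item[(G2)] $\abs h_x\le1/2$ implies $\frac12\abs\cdot_x\le\abs\cdot_{x+h}\le2\abs\cdot_x$.
\end{enumerate}
\end{Def}

Clearly $\abs h/d_x$ is a gauge. Now let $\Omega$ be convex. By the Hahn--Banach theorem, \eqref{eq:gauge} equals $\sup_\ell\abs{\ell(x+h)-\ell(x)}/\ell(x)$, where $\ell$ runs through the affine functions that are positive on $\Omega$. Therefore
\begin{equation}\label{eq:slow}
(1-\abs h_x)\abs\cdot_{x+h}\le\abs\cdot_x\le(1+\abs h_x)\abs\cdot_{x+h}\qquad\text{if }\abs h_x<1,
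\end{equation}
and \eqref{eq:gauge} is a gauge as well.

From now on we fix an open set $\Omega$ and a gauge with $W>0$, where $W$, $\rho_x$ and $J_x$ are given by \eqref{eq:W}, \eqref{eq:rho} and \eqref{eq:J}. Let $\nu_x$ be the restriction of $\nu$ to $\{\abs h_x<\theta\}$, so that $\rho_x=R(\nu_x,\Lambda W(x))$. The triple $(\abs\cdot_x/\theta,\nu_x,\Lambda W(x))$ is normalized. Thus \eqref{eq:exit} yields
\begin{equation}\label{eq:mass}
\tfrac12W(x)\le J_x(\R^d)\le2W(x).
\end{equation}

\begin{lemma}\label{lem:cells}
There are countably many points $x_i\in\Omega$ with the following properties. We write $\abs\cdot_i:=\abs\cdot_{x_i}$, $W_i:=W(x_i)$ and $Q_i(r):=\{x\mid\abs{x-x_i}_i<r\}$.
\begin{enumerate}
\item The sets $Q_i(\theta/2)$ cover $\Omega$, and each point lies in at most $C$ of the sets $Q_i(1/2)\subset\Omega$. On $Q_i(1/2)$ we have $\frac12\abs\cdot_i\le\abs\cdot_x\le2\abs\cdot_i$ and $\frac14W_i\le W(x)\le4W_i$.
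\item Let $\nu_i^+$ and $\nu_i^-$ be the restrictions of $\nu$ to $\{\abs h_i\le2\theta\}$ and $\{\abs h_i\le\theta/6\}$. The triples
\begin{equation*}
\big(\abs\cdot_i/(2\theta),\ \nu_i^+,\ \Lambda W_i/8\big)\qquad\text{and}\qquad\big(6\abs\cdot_i/\theta,\ \nu_i^-,\ 20\Lambda W_i\big)
\end{equation*}
are normalized. The measures $\rho_i^+:=R(\nu_i^+,\Lambda W_i/8)$ and $\rho_i^-:=R(\nu_i^-,20\Lambda W_i)$ satisfy
\begin{equation*}
\tfrac1{80}\rho_i^-\le\rho_x\le32\rho_i^+\qquad\text{for }x\in Q_i(1/2).
\end{equation*}
\item For every $F:\Omega\to[0,\infty]$ we have $\int_\Omega\int F(x+h)\,J_x(\dd h)\di x\le C\int_\Omega WF\di x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Choose a maximal family of points for which the open sets $Q_i(\theta/10)$ are disjoint. For $x\in\Omega$ there are $i$ and $y\in Q_i(\theta/10)$ with $\abs{y-x}_x<\theta/10$. By (G2), $\abs\cdot_i\le2\abs\cdot_y\le4\abs\cdot_x$, and so $x\in Q_i(\theta/2)$. The comparisons on $Q_i(1/2)$ follow from (G2). Finally, consider all $i$ with $x\in Q_i(1/2)$. The $\abs\cdot_x$-balls of radius $\theta/20$ around these $x_i$ are disjoint, and $\abs{x_i-x}_x<1$. Comparing volumes in the quotient of $\R^d$ by the kernel of $\abs\cdot_x$, we see that there are at most $(1+20/\theta)^d$ of them.

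(2): The triples are normalized because $\int\abs h_i^2\,\nu_i^\pm(\dd h)\le W_i$ and $\Lambda=4d/\theta^2$. For $x\in Q_i(1/2)$ we have $\nu_i^-\le\nu_x\le\nu_i^+$. The mass of $\nu_i^+-\nu_x$ is at most $W(x)/\theta^2\le\Lambda W(x)/2$, and $\Lambda W_i/8\le\Lambda W(x)/2$. The mass of $\nu_x-\nu_i^-$ is at most $36W_i/\theta^2\le9\Lambda W_i$, and $\Lambda W(x)\le4\Lambda W_i$. Both inequalities now follow from \eqref{eq:domination}.

(3): If $x,x+h\in\Omega$, then (G2) at the point $x+h$ gives $1\wedge\abs h_x\le2(1\wedge\abs h_{x+h})$. Hence the first part of $J_x$ contributes at most $4\int_\Omega WF$. By (1) and (2), the second part contributes at most
\begin{equation*}
C\sum_iW_i\int_{\{\abs h_i<2\theta\}}\int_{Q_i(\theta)}F(x+h)\di x\,\rho_i^+(\dd h)\le C\sum_iW_i\int_{Q_i(1/2)}F\le C\int_\Omega WF.\qedhere
\end{equation*}
\end{proof}

\section{Trace and Extension}\label{sec:trace}
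We first prove three estimates: a Hardy inequality, which ties $u$ to its exterior values, and two local estimates, which compare $\nu$ with its Yosida approximation. In Section \ref{sec:operators} we combine them.

\subsection{Hardy inequality and local estimates}

\begin{lemma}\label{lem:hardy}
For every open set $\Omega$ and every $u:\R^d\to\R$, the kernel \eqref{eq:ray} satisfies
\begin{equation*}
\int_\Omega\int(u(x)-u(y))^2\,\Pi_x(\dd y)\di x\le4\,\CE(u).
\end{equation*}
\end{lemma}
\begin{proof}
Fix $h$. For $y\in\Omega^c$, let $m(y)\in\{0,1,\dots,\infty\}$ be the supremum of all $n\ge0$ with $y-h,\dots,y-nh\in\Omega$. The translation $y=x+nh$ maps $\{x\in\Omega\mid N(x,h)=n\}$ onto $\{y\in\Omega^c\mid m(y)\ge n\}$. By the discrete Hardy inequality,
\begin{align*}
\int_{\{x\in\Omega\,\mid\,N<\infty\}}\frac{(u(x)-u(x+Nh))^2}{N^2}\di x&=\int_{\Omega^c}\sum_{n=1}^{m(y)}\frac{(u(y-nh)-u(y))^2}{n^2}\di y\\
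&\le4\int_{\Omega^c}\sum_{n=1}^{m(y)}\big(u(y-nh)-u(y-nh+h)\big)^2\di y .
\end{align*}
Undoing the translations, we bound the right-hand side by $4\int_\Omega(u(x)-u(x+h))^2\di x$. Now integrate with respect to $\nu$.
\end{proof}

\begin{lemma}\label{lem:LZ}
Let $(S_j)$ be a random walk with $S_0=0$ and symmetric step distribution $\pi$. Let $F(x,y)=-F(y,x)$ be bounded, and set $A_m(x):=\sum_{j=1}^mF(x+S_{j-1},x+S_j)$. Then
\begin{equation*}
\int_{\R^d}\E\max_{m\le n}A_m(x)^2\di x\le16\,n\iint F(x,x+h)^2\,\pi(\dd h)\di x=:16\,n\norm F^2 .
\end{equation*}
\end{lemma}
\begin{proof}
Put $Y_j=x+S_j$, $b(x)=\int F(x,x+h)\,\pi(\dd h)$ and
\begin{equation*}
D_j=F(Y_{j-1},Y_j)-b(Y_{j-1}),\qquad D_j^*=F(Y_j,Y_{j-1})-b(Y_j).
\end{equation*}
Since $F$ is antisymmetric,
\begin{equation*}
2A_m=\sum_{j\le m}D_j-\sum_{j\le n}D_j^*+\sum_{m<j\le n}D_j^*+b(Y_0)-b(Y_m).
\end{equation*}
We take the maximum over $m$ and estimate the five terms in $L^2(\dd x\otimes\Prob)$. The $D_j$ are martingale differences of norm at most $\norm F$. By Doob's inequality, the first term contributes at most $2\sqrt n\norm F$. Under $\dd x\otimes\Prob$, the vectors $(Y_0,\dots,Y_n)$ and $(Y_n,\dots,Y_0)$ have the same distribution. So the second and third terms contribute at most $\sqrt n\norm F$ and $2\sqrt n\norm F$. Each $b(Y_m)$ has norm at most $\norm F$, so the last two terms contribute at most $(1+\sqrt n)\norm F$. The total is at most $7\sqrt n\norm F$.
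\end{proof}

In the next two propositions, $(\norm\cdot,\sigma,\lambda)$ is a normalized triple, $\rho:=R(\sigma,\lambda)$ and $B_r:=\{\norm x<r\}$.

\begin{proposition}\label{prop:poincare}
For every $u:\R^d\to\R$,
\begin{equation*}
\lambda\int_{B_1}\int_{B_1}(u(x+z)-u(x))^2\di x\,\rho(\dd z)\le256\iint\limits_{\{x,\,x+h\in B_{2d+4}\}}(u(x+h)-u(x))^2\di x\,\sigma(\dd h).
\end{equation*}
\end{proposition}
\begin{proof}
Denote the double integral on the right-hand side by $E$, and put $\Delta_r(z):=\norm{u(\cdot+z)-u}_{L^2(B_r)}$. By truncation and Fatou's lemma, we may assume that $u$ is bounded. Then $\1_{B_1}\Delta_1^2$ is lower semicontinuous. Moreover, $R(\sigma|_{\{\abs h>\varepsilon\}},\lambda)\to\rho$ weakly as $\varepsilon\to0$. So we may also assume that $\sigma$ is finite and nonzero, i.e.\ that $X$ is a compound Poisson process.

\textbf{Step 1: Cutting the path.} Let $T_0=0$ and
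\begin{equation*}
T_j:=\inf\{t>T_{j-1}\mid\norm{X_t-X_{T_{j-1}}}>1\},\qquad Z_j:=X_{T_j\wedge\zeta}-X_{T_{j-1}\wedge\zeta}.
\end{equation*}
Then $X_\zeta=\sum_jZ_j$ is a finite sum, and $\norm{Z_j}\le2$. We use the strong Markov property, the lack of memory of $\zeta$ and \eqref{eq:exit}. They show that the event $\{T_{j-1}<\zeta\}$ has probability at most $2^{1-j}$, and that conditionally on it $Z_j$ has the law of $Z_1$. Off this event, $Z_j=0$. Hence
\begin{equation}\label{eq:pieces}
\E\,\Delta_{2d+2}(Z_j)^2\le2^{1-j}\,\E\,\Delta_{2d+2}(Z_1)^2 .
\end{equation}

\textbf{Step 2: The first piece.} We apply Lemma \ref{lem:LZ} with $\pi=\sigma/\sigma(\R^d)$ and
\begin{equation*}
F(x,y)=(u(y)-u(x))\,\1_{B_{2d+4}}(x)\1_{B_{2d+4}}(y).
\end{equation*}
The number $G$ of jumps before time $\zeta$ is independent of the jump sizes, and $\E G=\sigma(\R^d)/\lambda$. If $x\in B_{2d+2}$, then $x+X_t$ stays in $B_{2d+4}$ for $t\le T_1\wedge\zeta$. Thus $u(x+Z_1)-u(x)=A_m(x)$ for some $m\le G$, and
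\begin{equation}\label{eq:firstpiece}
\E\,\Delta_{2d+2}(Z_1)^2\le16\,\E G\,\norm F^2=16E/\lambda .
\end{equation}

\textbf{Step 3: Reordering.} Suppose $X_\zeta\in B_1$. We apply Steinitz' lemma to the vectors $Z_j$ together with $-X_\zeta$, and afterwards delete $-X_\zeta$. This gives an ordering of the $Z_j$ in which every partial sum $P$ satisfies $\norm P\le2d+1$, so that $B_1+P\subset B_{2d+2}$. The ordering does not depend on $x$. Telescoping $u(x+X_\zeta)-u(x)$ along it and translating in $x$, we obtain
\begin{equation*}
\1_{B_1}(X_\zeta)\,\Delta_1(X_\zeta)\le\sum_j\Delta_{2d+2}(Z_j).
\end{equation*}
The right-hand side no longer involves the ordering. We take norms in $L^2(\Prob)$ and use \eqref{eq:pieces}, \eqref{eq:firstpiece} and $\sum_{j\ge1}2^{(1-j)/2}\le4$.
\end{proof}

\begin{proposition}\label{prop:smoothing}
There exists a probability measure $\mu\le C\1_{B_2}\rho$ such that $Sf(x):=\int f(x+z)\,\mu(\dd z)$ satisfies
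\begin{equation*}
\lambda\,(Sf(x)-f(x))^2+\int(Sf(x+h)-Sf(x))^2\,\sigma(\dd h)\le C\lambda\int_{B_3}(f(x+z)-f(x))^2\,\rho(\dd z)
\end{equation*}
for all bounded $f:\R^d\to\R$ and all $x\in\R^d$.
\end{proposition}
\begin{proof}
Let $\phi(z):=1\wedge(2-\norm z)_+$. For $t\le1/\lambda$ we have $\E\phi(X_t)\ge1/2$ by \eqref{eq:exit}. Define
\begin{equation*}
Sf(x):=2\lambda\int_{1/(2\lambda)}^{1/\lambda}\frac{\E[f(x+X_t)\phi(X_t)]}{\E\phi(X_t)}\di t .
\end{equation*}
The average of the laws of $X_t$ over this time interval is at most $2e\rho$. This gives the bound on $\mu$ and, by Jensen's inequality, the bound on $Sf(x)-f(x)$.

Now fix $x$ and $t\in[1/(2\lambda),1/\lambda]$. Write $X=X_t$, $\tilde f(z)=f(x+z)-f(x)$ and
\begin{equation*}
D(h):=\E\big[(\tilde f(X+h)-\tilde f(X))\,\phi(X)\big].
\end{equation*}
It suffices to show that
\begin{equation}\label{eq:reverse}
t\int D(h)^2\,\sigma(\dd h)\le9\,\E\big[\tilde f(X)^2\1_{B_3}(X)\big].
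\end{equation}
Let $a:=D\,\1_{\{\abs h>\varepsilon\}}$ and $I:=t\int a^2\di\sigma<\infty$. The jumps $h_j$ of the process on $[0,t]$ form a Poisson point process with intensity $t\sigma$. Adding a point $h$ to it adds $h$ to $X$. Mecke's formula therefore gives
\begin{equation*}
t\int a(h)\,\E[\tilde f(X+h)\phi(X)]\,\sigma(\dd h)=\E\Big[\tilde f(X)\sum_ja(h_j)\phi(X-h_j)\Big].
\end{equation*}
Hence $I=t\int aD\di\sigma=\E[\tilde f(X)(Y_1+Y_2)]$, where
\begin{equation*}
Y_1=\phi(X)\Big(\sum_ja(h_j)-t\int a\di\sigma\Big),\qquad Y_2=\sum_ja(h_j)\big(\phi(X-h_j)-\phi(X)\big).
\end{equation*}
Both variables vanish unless $X\in B_3$. We have $\E Y_1^2\le I$. Since $\abs{Y_2}\le\sum_j\abs{a(h_j)}\norm{h_j}$ and $t\int\norm h^2\di\sigma\le1$, we also have
\begin{equation*}
\E Y_2^2\le t\int a^2\norm h^2\di\sigma+\Big(t\int\abs a\,\norm h\di\sigma\Big)^2\le2I .
\end{equation*}
Thus $I\le3I^{1/2}\,\E[\tilde f(X)^2\1_{B_3}(X)]^{1/2}$. Letting $\varepsilon\to0$ proves \eqref{eq:reverse}.
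\end{proof}

\subsection{Trace and extension operators}\label{sec:operators}
For $f:\Omega\to\R$ we set
\begin{equation*}
\CI(f):=\int_\Omega\int(f(x+h)-f(x))^2\,J_x(\dd h)\di x .
\end{equation*}

\begin{proposition}\label{prop:global}
\begin{enumerate}
\item $\CI(u|_\Omega)\le C\,\CE(u)$ for all $u:\R^d\to\R$.
\item There exists a linear map $f\mapsto v$, defined whenever $\CI(f)<\infty$, such that
\begin{equation*}
\int_\Omega W(v-f)^2\di x+\iint\limits_{\{x,\,x+h\in\Omega\}}(v(x+h)-v(x))^2\di x\,\nu(\dd h)\le C\,\CI(f).
\end{equation*}
\end{enumerate}
\end{proposition}
\begin{proof}
(1): The first part of $J_x$ is at most $\nu$. By Lemma \ref{lem:cells}, the second part contributes at most
\begin{equation*}
C\sum_iW_i\int_{\{\abs z_i<2\theta\}}\int_{Q_i(2\theta)}(u(x+z)-u(x))^2\di x\,\rho_i^+(\dd z).
\end{equation*}
We apply Proposition \ref{prop:poincare} to $u(x_i+\cdot)$ and the first triple of Lemma \ref{lem:cells}(2). By the choice of $\theta$ we have $x_i+B_{2d+4}=Q_i(1/2)$. These sets have bounded overlap, so the sum is at most $C\CE(u)$.

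(2): Extend $f$ by zero. Let $S_i$ be the operator of Proposition \ref{prop:smoothing} for the second triple of Lemma \ref{lem:cells}(2). Put
\begin{equation*}
\eta_i(x):=1\wedge\big(2-2\abs{x-x_i}_i/\theta\big)_+,\qquad\chi_i:=\frac{\eta_i}{\sum_j\eta_j},\qquad v:=\sum_i\chi_i\,S_if .
\end{equation*}
Here $\sum_j\eta_j\ge1$ on $\Omega$, and $\chi_i$ vanishes outside $Q_i(\theta)$. The function
\begin{equation*}
q(x):=W(x)\int_{\{\abs z_x<\theta\}}(f(x+z)-f(x))^2\,\rho_x(\dd z)
\end{equation*}
satisfies $\int_\Omega q\le\CI(f)$. For $x\in Q_i(1/2)$ we have $\rho_i^-\le80\rho_x$ and $B_3=\{\abs z_i<\theta/2\}\subset\{\abs z_x<\theta\}$. So the integrals defining $v(x)$ converge absolutely whenever $q(x)<\infty$, i.e.\ almost everywhere. By truncation and Fatou's lemma, it suffices to prove the estimate for bounded $f$. Proposition \ref{prop:smoothing} then gives
\begin{equation}\label{eq:pointwise}
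W(x)(S_if(x)-f(x))^2+\int_{\{\abs h_i\le\theta/6\}}(S_if(x+h)-S_if(x))^2\,\nu(\dd h)\le Cq(x),\quad x\in Q_i(1/2).
\end{equation}
In particular $W(v-f)^2\le Cq$, which bounds the first term.

\textbf{Small jumps:} Let $\abs h_x\le\theta/12$. We write
\begin{equation*}
v(x+h)-v(x)=\sum_i\chi_i(x+h)\big(S_if(x+h)-S_if(x)\big)+\sum_i\big(\chi_i(x+h)-\chi_i(x)\big)\big(S_if(x)-f(x)\big).
\end{equation*}
Only indices with $x\in Q_i(\theta)$ or $x+h\in Q_i(\theta)$ contribute. In the second case $\abs h_i\le2\abs h_{x+h}\le4\abs h_x$. So in both cases $x\in Q_i(1/2)$, and then $\abs h_i\le2\abs h_x\le\theta/6$. There are at most $C$ indices with $x\in Q_i(1/2)$, and it follows that $\sum_i\abs{\chi_i(x+h)-\chi_i(x)}\le C\abs h_x$. Now \eqref{eq:pointwise} and \eqref{eq:W} yield
\begin{equation*}
\int_{\{\abs h_x\le\theta/12\}}(v(x+h)-v(x))^2\,\nu(\dd h)\le Cq(x).
\end{equation*}

\textbf{Large jumps:} On $\{h\mid\abs h_x>\theta/12,\ x+h\in\Omega\}$ we have $\nu\le CJ_x$. So these jumps contribute at most $C\CI(v)\le C\CI(f)+C\CI(v-f)$. By \eqref{eq:mass} and Lemma \ref{lem:cells}(3), $\CI(v-f)\le C\int_\Omega W(v-f)^2\le C\CI(f)$.
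\end{proof}

We now obtain a trace theorem on arbitrary open sets, subject to three conditions on the kernel that leads to $\Omega^c$.

\begin{theorem}\label{th:abstract}
Let $\Omega$ be an open set with a gauge such that $W>0$. Let $\Pi_x$ be any kernel from $\Omega$ to $\Omega^c$ such that, for some $K_0\ge1$,
\begin{enumerate}
\item[(E1)] $\Pi_x(U)\ge\nu(U-x)$ for all Borel sets $U\subset\Omega^c$,
\item[(E2)] $\int_\Omega\int(u(x)-u(y))^2\,\Pi_x(\dd y)\di x\le K_0\,\CE(u)$ for all $u$,
\item[(E3)] $W(x)/K_0\le\Pi_x(\Omega^c)\le K_0W(x)$.
\end{enumerate}
Define $\ST_\nu$ as in Definition \ref{def:trace}, with $\omega_x=\Pi_x/\Pi_x(\Omega^c)$. Then the assertions of Theorem \ref{th:main} hold with $C=C(d,K_0)$.
\end{theorem}
\begin{proof}
By (E1), and by (E2) applied to indicator functions, $\tau_\nu$ has the same null sets as $\nu(\Omega-y)\,\dd y$ on $\Omega^c$. By Lemma \ref{lem:cells}(3), both marginals of $k_\nu$ vanish on these sets. So $\ST_\nu$ is compatible with our identification of functions, and it is complete by Fatou's lemma.

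\textbf{Trace:} Let $g=\Tr u$ and $e(x):=\int(u(x)-g(y))^2\,\omega_x(\dd y)$. By (E2) and (E3), $\int_\Omega We\le C\CE(u)$. Moreover,
\begin{equation*}
\iint(g(y)-g(y'))^2\,\omega_x(\dd y)\,\omega_{x+h}(\dd y')\le3e(x)+3(u(x+h)-u(x))^2+3e(x+h).
\end{equation*}
We integrate against $J_x(\dd h)\,\dd x$. Assertion (1) follows from \eqref{eq:mass}, Proposition \ref{prop:global}(1) and Lemma \ref{lem:cells}(3).

\textbf{Extension:} Let $[g]_{\ST_\nu}<\infty$. Since $J_x\ne0$, we have $g\in L^2(\omega_x)$ for a.e.\ $x$. Let $f(x)$ be the mean and $V(x)$ the variance of $g$ under $\omega_x$. Then
\begin{equation*}
\iint(g(y)-g(y'))^2\,\omega_x(\dd y)\,\omega_{x+h}(\dd y')=V(x)+(f(x+h)-f(x))^2+V(x+h),
\end{equation*}
and \eqref{eq:mass} gives $\frac12\int_\Omega WV+\CI(f)\le[g]_{\ST_\nu}^2$. Let $v$ be the function associated with $f$ in Proposition \ref{prop:global}(2). We define $\Ext g:=v$ in $\Omega$ and $\Ext g:=g$ on $\Omega^c$. That proposition bounds the energy of the jumps within $\Omega$. For the jumps that leave $\Omega$, (E1) and (E3) give
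\begin{equation*}
\int_{\{x+h\notin\Omega\}}(v(x)-g(x+h))^2\,\nu(\dd h)\le\int(v(x)-g)^2\di\Pi_x\le K_0W(x)\big((v(x)-f(x))^2+V(x)\big).
\end{equation*}
The integral of the right-hand side over $\Omega$ is at most $C[g]^2_{\ST_\nu}$. This proves (2).

\textbf{$L^2$-part:} If $\Omega$ is bounded, then (G1) implies $\abs h_x\ge\abs h/\diam\Omega$. Thus $W\ge H_0:=H(\diam\Omega)$, and
\begin{align*}
\norm{\Tr u}_{L^2(\tau_\nu)}^2&\le2\norm u_{L^2(\Omega)}^2+2\int_\Omega e\le2\norm u^2_{L^2(\Omega)}+CH_0^{-1}\CE(u),\\
\norm v_{L^2(\Omega)}^2&\le2\norm f_{L^2(\Omega)}^2+2\norm{v-f}_{L^2(\Omega)}^2\le2\norm g_{L^2(\tau_\nu)}^2+CH_0^{-1}[g]_{\ST_\nu}^2 .\qedhere
\end{align*}
\end{proof}

For the kernel \eqref{eq:ray}, condition (E1) comes from the jumps with $N=1$, and (E2) is Lemma \ref{lem:hardy}. By (G1) we have $N(x,h)\ge1\vee\abs h_x^{-1}$, and so $\Pi_x(\Omega^c)\le W(x)$. Only the lower bound in (E3) depends on the geometry.

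\medskip
\textbf{Proof of Theorem \ref{th:main}:} Let $\abs h_x>0$ and $n=\lfloor1/\abs h_x\rfloor+1$. By \eqref{eq:gauge}, one of the points $x\pm nh$ lies outside $\Omega$. Hence
\begin{equation*}
N(x,h)^{-2}+N(x,-h)^{-2}\ge n^{-2}\ge\tfrac14(1\wedge\abs h_x^2).
\end{equation*}
Since $\nu$ is symmetric, $\Pi_x(\Omega^c)\ge W(x)/8$. Theorem \ref{th:abstract} applies with $K_0=8$. \qed

\subsection{Elementary seminorms and nonconvex domains}
Under a lower scaling condition, the measure $\rho_x$ can be removed from the definition of the trace space.

\begin{proposition}\label{prop:elementary}
Suppose that $\abs h_x=\abs{M_xh}$ with invertible matrices $M_x$. Suppose further that, for some $\beta>0$,
\begin{equation}\label{eq:scaling}
\psi_x(M_x^\top\xi)\ge\beta\abs\xi^\beta\,W(x)\qquad\text{for all }\abs\xi\ge1/\beta,\ x\in\Omega .
\end{equation}
Then there exists $\varepsilon=\varepsilon(d,\beta)\in(0,\theta]$ such that $\rho_x\ge\varepsilon m_x$, where $m_x$ is the uniform distribution on $\{\abs h_x<\varepsilon\}$. Theorem \ref{th:abstract} remains true, with $C=C(d,K_0,\beta)$, if $\rho_x$ is replaced by $m_x$ in \eqref{eq:J}.
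\end{proposition}
\begin{proof}
Here the constants also depend on $\beta$. Let $X$ have the L\'evy measure $\nu_x$, and let $1\le t\Lambda W(x)\le2$. We have $\psi_x(M_x^\top\xi)\le\frac12\abs\xi^2W(x)$. Together with \eqref{eq:scaling}, this shows that the characteristic function of $M_xX_t$ lies between $e^{-\abs\xi^2}$ and $Ce^{-c\abs\xi^\beta}$. By Fourier inversion, $M_xX_t$ has a density $p$ with $p(0)\ge c$ and $\abs{\nabla p}\le C$. Integrating in $t$ yields $\rho_x\ge\varepsilon m_x$.

The new kernel is at most $J_x/\varepsilon$. So Lemma \ref{lem:cells}(3) and Proposition \ref{prop:global}(1) persist, and \eqref{eq:mass} is clear. In Proposition \ref{prop:global}(2) we now let $S_i$ be the convolution with the probability density proportional to $(\varepsilon/6-\abs z_i)_+$. For $x\in Q_i(1/2)$ and $0<\abs h_i\le\varepsilon/6$, we have
\begin{equation*}
\abs{S_if(x)-f(x)}+\frac{\abs{S_if(x+h)-S_if(x)}}{\abs h_i}\le C\int\abs{f(x+z)-f(x)}\,m_x(\dd z).
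\end{equation*}
This gives \eqref{eq:pointwise} with $m_x$ in place of $\rho_x$ and $\varepsilon/6$ in place of $\theta/6$. The rest of the proof is unchanged, except that small and large jumps are separated at $\varepsilon/12$.
\end{proof}

\begin{example}[Mixed orders]\label{ex:mixed}
Let $\Omega$ be bounded and convex. Let $\nu$ be the sum of the measures $(1-s_j)\abs r^{-1-2s_j}\dd r$ on the coordinate axes, with $s_j\in[s_\star,1)$. Let $\delta_j(x)=1/\abs{e_j}_x$ be the distance from $x$ to $\partial\Omega$ along the $j$-th coordinate line. Put
\begin{equation*}
w(x):=\sum_j\delta_j(x)^{-2s_j},\qquad\ell_j(x):=c\,w(x)^{-1/(2s_j)}\le c\,\delta_j(x),\qquad M_x:=\operatorname{diag}(1/\ell_j(x)).
\end{equation*}
The seminorm \eqref{eq:gauge} is at most $c\sqrt d\,\abs{M_xh}$. By \eqref{eq:slow}, $\abs{M_xh}$ is therefore a gauge if $c=c(d,s_\star)$ is small. The weights of the two gauges are $\sum_j\delta_j^{-2s_j}/s_j$ and $\sum_j\ell_j^{-2s_j}/s_j$. Both are comparable to $w$, so (E3) holds for the new gauge too. For the new gauge we have $\psi_x(M_x\xi)\ge\frac13\ell_j^{-2s_j}\abs{\xi_j}^{2s_j}$ whenever $\abs{\xi_j}>1/\theta$, which gives \eqref{eq:scaling}.

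Thus the trace norm is composed of the densities \eqref{eq:raydensity} on the coordinate lines and of averages over ellipsoids with semiaxes $\varepsilon\ell_j(x)$. The constants in Theorem \ref{th:main} then depend only on $d$ and $s_\star$.
\end{example}

\textbf{Proof of Theorem \ref{th:nonconvex}:} In this proof the constants depend on $d$, $\Omega$ and $\alpha$. We have $W(x)=H(d_x)$, and
\begin{equation}\label{eq:Ndiam}
N(x,h)\le1+\diam\Omega/\abs h .
\end{equation}
Let $a:=\sqrt{\alpha/2}$ and $\Gamma_e:=\{h\mid e\cdot h\ge a\abs h\}$. Outside $\Gamma_e\cup-\Gamma_e$ we have $(e\cdot h)^2\le\frac\alpha2\abs h^2$. By the symmetry of $\nu$, conditions (a) and (b) therefore imply, respectively,
\begin{equation}\label{eq:cones}
\int_{\Gamma_e}\Big(1\wedge\frac{\abs h^2}{r^2}\Big)\nu(\dd h)\ge\frac\alpha4H(r),\qquad \int_{\Gamma_e\cap\{\abs h\le r\}}\frac{\abs h^2}{r^2}\,\nu(\dd h)\ge\frac\alpha4H(r).
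\end{equation}
Given $x\in\Omega$, we denote by $z$ a closest boundary point.

\textbf{Case (a):} Let $e$ be the outer normal at $z$. Since $\Omega$ is $C^1$, there is $r_0>0$, independent of $z$, such that $z+v\notin\Omega$ whenever $\abs v<r_0$ and $e\cdot v\ge\frac a2\abs v$. Let $h\in\Gamma_e$ and $n=\lceil3d_x/(a\abs h)\rceil$. The vector $v=x+nh-z$ satisfies
\begin{equation*}
e\cdot v\ge an\abs h-d_x\ge\tfrac a2(n\abs h+d_x)\ge\tfrac a2\abs v .
\end{equation*}
If $\abs v<r_0$, then $N(x,h)\le n$. Otherwise $d_x+\abs h\ge c$, and we use \eqref{eq:Ndiam}. In both cases $N(x,h)\le C(1+d_x/\abs h)$. By \eqref{eq:cones}, $\Pi_x(\Omega^c)\ge cH(d_x)$, and Theorem \ref{th:abstract} applies.

\textbf{Case (b):} With a constant $K$ to be chosen in Step 1, we replace $\Pi_x$ by
\begin{equation}\label{eq:average}
\widetilde\Pi_x:=\Pi_x+d_x^{-d}\int_{U_x}\Pi_{x'}\di x',\qquad U_x:=\{x'\in\Omega\mid\abs{x-x'}\le K(d_x\wedge d_{x'})\}.
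\end{equation}
For $x'\in U_x$ the distances $d_x$ and $d_{x'}$ are comparable, and so are $W(x)$ and $W(x')$. This gives the upper bound in (E3), and (E1) is clear.

\textbf{Step 1: The lower bound in (E3).} If $r:=d_x$ is not small, the bound follows from \eqref{eq:Ndiam}. So let $r$ be small. In suitable coordinates, $\Omega$ agrees in a ball of fixed radius around $z$ with $\{b>0\}$, where $b(y)=y_d-\varphi(y')$ is $L$-Lipschitz on $\R^d$. Let $b_r$ be the mollification of $b$ at scale $r$. Then $\partial_db_r=1$ and $\abs{D^2b_r}\le C/r$.

Put $e:=-\nabla b_r(z)/\abs{\nabla b_r(z)}$, and let $h\in\Gamma_e$ and $v=h/\abs h$. For $t=cr$ with $c$ small, Taylor's formula gives $b_r(z)-b_r(z+tv)\ge at/2$. Hence $b(y)-b(y+tv)\ge at/2$ for some $y$ with $\abs{y-z}\le r$. This difference does not change if $y$ is moved vertically. We may therefore arrange that
\begin{equation*}
b(y)=at/4,\qquad b(y+tv)\le-at/4,\qquad\abs{y-z}\le Cr .
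\end{equation*}
Let $r':=at/(16L)$. If $K$ is large, then the ball of radius $r'$ around $y$ lies in $U_x$. Let $x'$ be in this ball, and let $\abs h\le r'$ and $n=\lceil t/\abs h\rceil$. Then $x'+nh$ is within $2r'$ of $y+tv$, and so it lies outside $\Omega$. Thus $d_x^{-d}\int_{U_x}N(x',h)^{-2}\di x'\ge c\abs h^2/r^2$ for all $h\in\Gamma_e$ with $\abs h\le r'$. By \eqref{eq:cones}, $\widetilde\Pi_x(\Omega^c)\ge cH(r')\ge cW(x)$.

\textbf{Step 2: Lower scaling.} The function $H$ is locally absolutely continuous. For a.e.\ $r\le\diam\Omega$ we have $-rH'(r)=2r^{-2}\int_{\{\abs h\le r\}}\abs h^2\nu(\dd h)\ge2\alpha H(r)$. So $r^{2\alpha}H(r)$ is nonincreasing in this range. Since $1-\cos t\ge t^2/3$ for $\abs t\le1$, we get for $\abs\xi>1/\theta$
\begin{equation*}
\psi_x(\xi/d_x)\ge\tfrac\alpha3H(d_x/\abs\xi)\ge\tfrac\alpha3\abs\xi^{2\alpha}W(x).
\end{equation*}
Thus Proposition \ref{prop:elementary} applies. Together with Proposition \ref{prop:global}(1), it gives
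\begin{equation}\label{eq:smallballs}
\int_\Omega W(x)\,d_x^{-d}\int_{\{\abs{x'-x}<\varepsilon d_x\}}(u(x)-u(x'))^2\di x'\di x\le C\CE(u).
\end{equation}

\textbf{Step 3: Condition (E2).} Decompose $\Omega$ into Whitney cubes $Q$ with $c\,d_Q\le\diam Q\le\varepsilon d_Q/10$, where $d_Q=\dist(Q,\partial\Omega)$. The quantity $\Delta(Q,Q'):=(\fint_Q\fint_{Q'}(u(x)-u(x'))^2)^{1/2}$ obeys the triangle inequality. By \eqref{eq:smallballs}, the sum of $H(d_Q)\abs Q\,\Delta(Q,Q')^2$ over all pairs of equal or touching cubes is at most $C\CE(u)$. Bounded Lipschitz domains satisfy the Harnack chain condition. So the cubes containing $x$ and $x'\in U_x$ are joined by a chain of at most $C$ touching cubes, all of comparable size. If we fix one chain for each such pair of cubes, then each cube occurs in at most $C$ chains. Therefore
\begin{equation*}
\int_\Omega W(x)\,d_x^{-d}\int_{U_x}(u(x)-u(x'))^2\di x'\di x\le C\CE(u).
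\end{equation*}
Now use $(u(x)-u(y))^2\le2(u(x)-u(x'))^2+2(u(x')-u(y))^2$ in the averaged part of \eqref{eq:average}. The first term has just been estimated. The second is bounded by Lemma \ref{lem:hardy}, because $\int_{\{x\,\mid\,x'\in U_x\}}d_x^{-d}\di x\le C$. This proves (E2), and Theorem \ref{th:abstract} applies. \qed

\subsection{The case $p\ne2$}
The measure in Theorem \ref{th:p} imitates discrete cubes of growing dimension $n$. On these, a linear extension would have to treat $n$ single oscillations and their random sums in incompatible ways.

\medskip
\textbf{Proof of Theorem \ref{th:p}:} We construct $\nu=\sum_n\nu_n$ inductively from finite symmetric measures with $\int\abs h^p\di\nu_n\le b_n\le2^{-n}$. Each stage imposes an upper bound on the later numbers $b_m$. In this proof $C$ is independent of $n$.

\textbf{Step 1: The measure $\nu_n$.} Let $M$ be the mass of $\nu_1+\dots+\nu_{n-1}$. Put
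\begin{equation*}
K:=(1+M)\,n^{2p},\qquad\beta:=n^{(p-2)/(4p)},\qquad\text{so that }\beta^2=n^{1/2-1/p}.
\end{equation*}
Let $z$ be a point of $\overline\Omega$ farthest from the origin. Choose $a\perp z$, $a\ne0$, with $4K\abs a^p\le b_n$. The points $z\pm a$ and $z\pm2a$ are not in $\overline\Omega$. So there is a ball $B$, with closure in $\Omega$, such that $B\pm a$ and $B\pm2a$ have positive distance from $\Omega$. We write $\norm\cdot_q$ and $\langle\cdot,\cdot\rangle$ for the norms and the pairing with respect to normalized Lebesgue measure on $B$. Fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\norm\chi_2^2\ge1/2$.

Let $\alpha_1,\dots,\alpha_n$ be rationally independent. By Kronecker's theorem there are $t_1,\dots,t_n$ such that $\alpha_jt_i$ is within $1/(20n)$ of $\delta_{ij}/2$ modulo $1$. Set
\begin{equation*}
\phi_j(x):=\chi(x)\cos(2\pi R\alpha_jx_1),\qquad h_i:=t_ie_1/R .
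\end{equation*}
We choose $R$ so large that $\norm{\phi_j}_2^2\ge1/5$ and
\begin{equation}\label{eq:flip}
\abs{\phi_j(\cdot\pm h_i)-(-1)^{\delta_{ij}}\phi_j}\le1/n\quad\text{on }\R^d .
\end{equation}
We also require $\supp\chi\pm h_i\subset B$, $B\pm h_i\subset\Omega$, $\abs{h_i}<\dist(B\pm a,\Omega)$ and $4K\beta^p\sum_i\abs{h_i}^p\le b_n$. Define
\begin{equation*}
\nu_n:=K(\delta_a+\delta_{-a})+K\beta^p\sum_{i=1}^n(\delta_{h_i}+\delta_{-h_i}),\qquad D(u):=\Big(\sum_{i=1}^n\norm{u(\cdot+h_i)-u}_p^p\Big)^{1/p}.
\end{equation*}

\textbf{Step 2: Test data.} For $\epsilon\in\{\pm1\}^n$ let $\phi^\epsilon:=n^{-1/2}\sum_j\epsilon_j\phi_j$. We write $\E$ for the average over $\epsilon$, and note that $\E\norm{\phi^\epsilon}_2\le1$. Let $\phi$ be one of the finitely many functions $\phi_j$, $\phi^\epsilon$. Put
\begin{equation*}
g_\phi:=\phi(\cdot-a)+\phi(\cdot+a),\qquad t(\phi):=(K\abs B)^{-1/p}\norm{\Tr g_\phi}_{T^p_\nu}.
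\end{equation*}
The smooth functions $g_\phi$ and $g_\phi+\phi$ have the same trace. We estimate the $p$-th powers of their $V^p_\nu$-norms, divided by $K\abs B$. The $L^p$-term and the earlier measures contribute at most $C(1+M)n^{p/2}/K\le Cn^{-p}$. The later measures contribute at most $n^{-p}$ if the numbers $b_m$, $m>n$, are small enough, and we require this. The measure $\nu_n$ contributes $2\norm\phi_p^p$ for $g_\phi$ and $2\beta^pD(\phi)^p$ for $g_\phi+\phi$. By \eqref{eq:flip}, $D(\phi_j)\le4$ and $D(\phi^\epsilon)\le3\beta^{-2}$. Hence
\begin{equation}\label{eq:testdata}
t(\phi_j)\le C\min\{1,\beta\},\qquad t(\phi^\epsilon)\le C\min\{1+\norm{\phi^\epsilon}_p,\ 1/\beta\}.
\end{equation}

\textbf{Step 3: The contradiction.} Suppose $\Ext$ is a bounded linear right inverse, and put $P\phi:=(\Ext\Tr g_\phi)|_\Omega$. The jumps $a$ and $h_i$ starting in $B$ show that
\begin{equation}\label{eq:P}
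\norm{P\phi-\phi}_p+\beta D(P\phi)\le C\,t(\phi).
\end{equation}
For $u\in L^p(\Omega)$ we have $2\langle u,\phi_i\rangle=\langle u,\phi_i+\phi_i(\cdot-h_i)\rangle+\langle u-u(\cdot+h_i),\phi_i\rangle$. By \eqref{eq:flip},
\begin{equation}\label{eq:coefficient}
\abs{\langle u,\phi_i\rangle}\le\norm{u(\cdot+h_i)-u}_p+\norm u_p/n .
\end{equation}
Since $P$ is linear, we can write the following two numbers in two ways:
\begin{equation*}
\Theta:=\frac1n\sum_j\langle P\phi_j,\phi_j\rangle=\E\langle P\phi^\epsilon,\phi^\epsilon\rangle,\qquad\Theta_0:=\frac1n\sum_j\langle\phi_j,\phi_j\rangle=\E\langle\phi^\epsilon,\phi^\epsilon\rangle\ge\frac15 .
\end{equation*}
We now combine \eqref{eq:testdata}, \eqref{eq:P} and \eqref{eq:coefficient}.

If $p>2$, then $\beta\to\infty$. The first representation gives $\abs\Theta\le C/\beta+C/n$. The second gives $\abs{\Theta-\Theta_0}\le C\beta^{-1}\E\norm{\phi^\epsilon}_2\le C/\beta$.

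If $p<2$, then $\beta\to0$ and $\E\,t(\phi^\epsilon)\le C$. The first representation gives $\abs{\Theta-\Theta_0}\le C\beta$. The second one and H\"older's inequality give
\begin{equation*}
\abs\Theta\le n^{-1/2}\,\E\sum_i\abs{\langle P\phi^\epsilon,\phi_i\rangle}\le\beta^2\,\E D(P\phi^\epsilon)+n^{-1/2}\,\E\norm{P\phi^\epsilon}_p\le C\beta+Cn^{-1/2}.
\end{equation*}
In both cases $\Theta_0\to0$ as $n\to\infty$, a contradiction. \qed

\section{Convergence of trace spaces}\label{sec:convergence}
In this section $\{\nu_n\}$ localizes to $A$. Bounded sequences in $V_{\nu_n}$ need not be precompact in $L^2(\Omega)$, as lattice measures show. We therefore work with weak convergence.

\begin{lemma}\label{lem:weak}
Let $\Omega$ be a bounded Lipschitz domain. Suppose $\sup_n\norm{u_n}_{V_{\nu_n}}<\infty$ and $u_n\rightharpoonup u$ in $L^2(\Omega)$. Then $u\in H^1(\Omega)$, and $(u_n,\phi)_{V_{\nu_n}}\to(u,\phi)_A$ for all $\phi\in H^1(\R^d)$. In particular, $\norm\phi_{V_{\nu_n}}\to\norm\phi_A$.
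\end{lemma}
\begin{proof}
We have $\norm{\phi(\cdot+h)-\phi}_{L^2}^2\le4(1\wedge\abs h^2)\norm\phi_{H^1}^2$. So the embeddings $H^1(\R^d)\subset V_{\nu_n}$ are uniformly bounded, and it suffices to consider $\phi\in C_c^\infty(\R^d)$. Choose $\delta_n\to0$ with $\nu_n(\{\abs h>\delta_n\})\to0$, and set
\begin{equation*}
Y_n(x):=\frac12\int_{\{\abs h\le\delta_n\}}(u_n(x+h)-u_n(x))\,h\,\nu_n(\dd h),\qquad x\in\Omega .
\end{equation*}
By the Cauchy--Schwarz inequality, $Y_n$ is bounded in $L^2(\Omega)$. For $\eta\in C_c^\infty(\Omega)$ and large $n$, \eqref{eq:localize} gives
\begin{equation*}
\int_\Omega Y_n\eta\di x=\frac12\int_\Omega u_n(x)\int_{\{\abs h\le\delta_n\}}(\eta(x-h)-\eta(x))\,h\,\nu_n(\dd h)\di x\to-\int_\Omega u\,A\nabla\eta\di x .
\end{equation*}
Hence $u\in H^1(\Omega)$ and $Y_n\rightharpoonup A\nabla u$.

The energy part of $(u_n,\phi)_{V_{\nu_n}}$ differs from $\int_\Omega Y_n\cdot\nabla\phi$ by three terms. They come from the jumps with $\abs h>\delta_n$, from the Taylor remainder of $\phi$, and from the small jumps that start in $\Omega^c$. By the Cauchy--Schwarz inequality, their sum is at most
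\begin{equation*}
C\,[u_n]_{V_{\nu_n}}\Big(\nu_n(\{\abs h>\delta_n\})+\delta_n^2+\abs{\{x\in\Omega^c\mid d_x\le\delta_n\}}\Big)^{1/2},
\end{equation*}
with $C$ independent of $n$. This tends to zero. For the last assertion take $u_n=\phi$.
\end{proof}

\textbf{Proof of Theorem \ref{th:convergence}:} By \eqref{eq:localize}, the numbers $H(\diam\Omega)$ belonging to $\nu_n$ have a positive limit. So the uniform equivalence of the norms follows from Theorems \ref{th:main} and \ref{th:nonconvex}.

Let $u\in H^1(\Omega)$ with $\gamma u=\gamma g$. The function $\bar u:=u\1_\Omega+g\1_{\Omega^c}$ belongs to $H^1(\R^d)$. By Lemma \ref{lem:weak}, $\limsup_n\norm{\Tr g}_{T_{\nu_n}}\le\lim_n\norm{\bar u}_{V_{\nu_n}}=\norm u_A$. Taking the infimum over $u$ gives the upper bound.

For the lower bound, choose $u_n$ with $u_n=g$ on $\Omega^c$ and $\norm{u_n}_{V_{\nu_n}}\le\norm{\Tr g}_{T_{\nu_n}}+1/n$. We pass to a subsequence which realizes the lower limit and along which $u_n\rightharpoonup u$ in $L^2(\Omega)$. The functions $u_n-g$ vanish on $\Omega^c$. So they are bounded in $V_{\nu_n}(B\,|\,\R^d)$ for a ball $B\supset\overline\Omega$. Lemma \ref{lem:weak}, applied on $B$, shows that $(u-g)\1_\Omega\in H^1(B)$. Thus $\bar u\in H^1(\R^d)$ and $\gamma u=\gamma g$. The same lemma on $\Omega$ yields
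\begin{equation*}
\norm u_A^2=\lim_n\,(u_n,\bar u)_{V_{\nu_n}}\le\norm u_A\,\liminf_n\norm{u_n}_{V_{\nu_n}} .
\end{equation*}
Therefore $\norm{\gamma g}_{T_A}\le\liminf_n\norm{\Tr g}_{T_{\nu_n}}$. \qed

\section{Convergence of Neumann Problems}\label{sec:neumann}
Let $\Omega$ be bounded and as in Theorem \ref{th:main} or \ref{th:nonconvex}. Then $V_\nu$ is a Hilbert space, by the bound on $\norm{\Tr u}_{L^2(\tau_\nu)}$ and Fatou's lemma. Following \cite{DRV,FK}, the nonlocal normal derivative is $\CN_\nu u(y):=\int\1_\Omega(y+h)(u(y)-u(y+h))\,\nu(\dd h)$ for $y\in\Omega^c$. Since the Poincar\'e inequality may fail, we include a term of order zero in the equation.

\begin{Def}
Let $f\in L^2(\Omega)$ and let $G$ be a linear functional on $\ST_\nu$. We call $u\in V_\nu$ a weak solution of $\CL_\nu u+u=f$ in $\Omega$, $\CN_\nu u=G$ on $\Omega^c$, if
\begin{equation}\label{eq:neumann}
(u,v)_{V_\nu}=(f,v)_{L^2(\Omega)}+G(\Tr v)\quad\text{for all }v\in V_\nu .
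\end{equation}
\end{Def}

If $G\in\ST_\nu'$, then the Riesz representation theorem yields a unique solution, and
\begin{equation}\label{eq:apriori}
\norm u_{V_\nu}\le\norm f_{L^2(\Omega)}+\norm{\Tr}\,\norm G_{\ST_\nu'} .
\end{equation}
Conversely, if a solution exists, then testing with $v=\Ext g$ shows that $G\in\ST_\nu'$. Thus $\ST_\nu'$ is exactly the class of admissible Neumann data.

\begin{theorem}\label{th:neumann}
In the setting of Theorem \ref{th:convergence}, let $f_n\rightharpoonup f$ in $L^2(\Omega)$ and $\sup_n\norm{G_n}_{\ST_{\nu_n}'}<\infty$. Then, along a subsequence, there exists $G\in H^{1/2}(\partial\Omega)'$ with $G_n(\Tr\phi)\to G(\gamma\phi)$ for all $\phi\in H^1(\R^d)$. Along every such subsequence, the solutions $u_n$ of \eqref{eq:neumann} converge weakly in $L^2(\Omega)$ to the weak solution $u\in H^1(\Omega)$ of
\begin{equation*}
-\operatorname{div}(A\nabla u)+u=f\ \text{ in }\Omega,\qquad \mathbf n\cdot A\nabla u=G\ \text{ on }\partial\Omega .
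\end{equation*}
Moreover, $(u_n,\phi)_{V_{\nu_n}}\to(u,\phi)_A$ for all $\phi\in H^1(\R^d)$.
\end{theorem}
\begin{proof}
The functionals $\phi\mapsto G_n(\Tr\phi)$ are bounded in $H^1(\R^d)'$, so a subsequence converges weakly. By Theorem \ref{th:convergence}, the limit is bounded by a multiple of $\norm{\gamma\phi}_{T_A}$. It therefore has the form $G(\gamma\phi)$. By \eqref{eq:apriori}, the norms $\norm{u_n}_{V_{\nu_n}}$ are bounded. By Lemma \ref{lem:weak}, every weak limit point $u$ of $\{u_n\}$ belongs to $H^1(\Omega)$ and satisfies $(u,\phi)_A=(f,\phi)_{L^2(\Omega)}+G(\gamma\phi)$ for all $\phi\in H^1(\R^d)$. Since $\Omega$ is an extension domain, this determines $u$ uniquely.
\end{proof}

\appendix
\section{}\label{sec:appendix}
We state the classical results used above. In (2) and (3), $\norm\cdot$ is a seminorm on $\R^d$. The usual statements for norms extend to seminorms by passing to the quotient.
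\begin{enumerate}
\item \emph{Discrete Hardy inequality.} $\sum_{n=1}^m n^{-2}(a_n-a_0)^2\le4\sum_{n=1}^m(a_n-a_{n-1})^2$ for all real $a_n$ and all $m\le\infty$.
\item \emph{John's theorem.} There is a nonnegative quadratic form $q$ with $q(x)\le\norm x^2\le d\,q(x)$ for all $x$.
\item \emph{Steinitz' lemma} \cite{GS}. Finitely many vectors with $\norm{v_j}\le r$ and $\sum_jv_j=0$ can be ordered so that all partial sums have seminorm at most $d\,r$.
\item \emph{Mecke's formula} \cite[Theorem 4.1]{LP}. Let $\eta$ be a Poisson point process with $\sigma$-finite intensity $\mu$. Then $\E\int F(\eta,h)\,\eta(\dd h)=\int\E F(\eta+\delta_h,h)\,\mu(\dd h)$ whenever $F\ge0$ or one side converges absolutely.
\item \emph{Kronecker's theorem.} If $\alpha_1,\dots,\alpha_n$ are rationally independent, then $\{(\alpha_1t,\dots,\alpha_nt)\mid t\in\R\}$ is dense in $\R^n/\mathbb Z^n$.
\end{enumerate}

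\end{document}
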